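\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A direct proof of overconvergence in families]
{A direct proof of the overconvergence of \'etale
$(\varphi,\Gamma)$-modules in families}
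\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Porat's theorem that projective \'etale
$(\varphi,\Gamma)$-modules with coefficients in a topologically finite
type $\Z_p$-algebra are overconvergent. The proof consists of a bound on
pole orders in the Herr complex modulo $p$, followed by an induction on
the power of $p$. It involves no descent from perfect period rings and no
Tate--Sen formalism.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$. Two moduli stacks serve as spaces
of $d$-dimensional $p$-adic Langlands parameters for $K$. The stack
$\mathcal{X}_d$ of Emerton and Gee \cite{EG19} classifies projective
\'etale $(\varphi,\Gamma)$-modules over the rings $\A_{K,A}$. The rigid
analytic stack $\mathfrak{X}_d$ of Emerton, Gee and Hellmann \cite{EGH22}
classifies $(\varphi,\Gamma)$-modules over Robba rings.

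An element of $\A_{K,A}$ is a Laurent series which need not converge on
any annulus. To define a map
$\pi_d:\mathcal{X}_d^{\mathrm{rig}}\to\mathfrak{X}_d$, one must therefore
first descend to the subring $\A_{K,A}^{\dagger}$ of overconvergent
series. That this can be done canonically was conjectured in \cite{EGH22}
and proved by Porat \cite[Thm.~6.2]{Po22} in the following form.

\begin{thm*}
Let $A$ be a $p$-adically complete $\Z_p$-algebra, topologically of finite
type. Extension of scalars along $\A_{K,A}^{\dagger}\to\A_{K,A}$ is an
equivalence between the categories of projective \'etale
$(\varphi,\Gamma_K)$-modules over these two rings.
\end{thm*}

In this article we prove the theorem by a short computation with Laurent
series. The only results from $p$-adic Hodge theory that we use are the
classical descriptions of the rings $\A_K$ and $\A_K^{\dagger}$, without
coefficients, which are stated in \S\ref{sec:app}. In particular, the case
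$A=\Z_p$ is proved along with the others.

\subsection{Previous results}

For $A=\Z_p$ the theorem is due to Cherbonnier and Colmez \cite{CC98}.
Berger and Colmez \cite{BC08} treated families of Galois representations
by the Tate--Sen method, and Bellovin \cite{Bel20} extended this to
pseudorigid families. Kedlaya \cite{Ke15} gave a more direct proof for
$A=\Z_p$, which avoids the Tate--Sen axioms but still passes to perfect
rings and then decompletes. Gao \cite{Ga19}, also for $A=\Z_p$, builds an
overconvergent basis from crystalline lifts of the reductions modulo
$p^n$. Overconvergence and decompletion have since been reinterpreted in
terms of prisms \cite{DL22} and of locally analytic vectors \cite{Po24}.

The proof of the general case in \cite{Po22} follows the route
\[
\A_{K,A}\subset\widetilde{\A}_{K,A}\supset
\widetilde{\A}_{K,A}^{\dagger}\supset\A_{K,A}^{\dagger}.
\]
The first descent uses Teichm\"uller digits with coefficients, and the
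second a version of the Tate--Sen method for Tate rings. One also needs a
study of torsion and completions in the perfect rings, and a full
faithfulness theorem from \cite{EG19}. None of these is needed below.

\subsection{The ideas of the proof}

Suppose that $K=\Q_p$ and that the module $M$ is free. The matrices $P$ of
$\varphi$ and $G$ of an element $\gamma\in\Gamma_K$ satisfy
\[
P\varphi(G)=G\gamma(P).
\]
We want a basis in which the pole orders of $P$ and $G$ modulo $p^{k+1}$
grow at most linearly in $k$. Expand $P$ and $G$ in powers of $p$. The
equation says that their $k$-th terms, viewed as elements $x,y$ of
$p^k\End(M)/p^{k+1}\End(M)$, satisfy
\[
(\gamma-1)x-(\varphi-1)y=z,
\]
where $z$ is bilinear in the earlier terms. A change of basis which is
trivial modulo $p^k$ modifies $(x,y)$ by a coboundary.

The key estimate is that if $z$ has a pole of order at most $pN$, then
after such a modification $x$ and $y$ have poles of order at most $pN+C$
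and $N+C$, where $C$ depends only on $M/p$. The two scales $pN$ and $N$
match the equation, in which $\varphi$ is applied to $G$ and never to $P$.
So the factor of $p$ is not compounded. Each step costs only an additive
constant, and the poles grow linearly.

Several ingredients come from earlier work. The invertibility of
$\gamma-1$ on the kernel of $\psi$, and the computation which proves
Lemma~\ref{lem:gamma}, go back to Herr \cite{He98} and Cherbonnier--Colmez
\cite{CC98}. Our key estimate is a quantitative form of the manipulations
with $\psi$ that are used to study the cohomology of
$(\varphi,\Gamma)$-modules in \cite{He98,CC99,Liu08}. The Herr complex of
$\End(M)$ is used to control deformations of $M$ in \cite{EG19}. Improving
a basis one power of $p$ at a time is the method of \cite{dSP19} and
\cite[\S3]{Po22} over perfect rings, and deducing convergence from a
linear estimate and a quadratic recursion is familiar from \cite{KNS58}.
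Lemma~\ref{lem:reg} is a form of the usual regularization by Frobenius
(compare \cite[Prop.~3.5]{Po22}), and the reduction in \S\ref{sec:main} is
the counterpart of the use of induced representations in \cite{CC98}. Our
contribution is the observation that the two-scale estimate makes the
induction work over $\A_{K,A}$ itself.

\subsection{Structure of the article}

The rings of Laurent series are introduced in \S\ref{sec:setup}. The key
estimate is proved in \S\ref{sec:modp}, and the induction is carried out
in \S\ref{sec:over}. The theorem for general $K$ follows formally in
\S\ref{sec:main}. The appendix, \S\ref{sec:app}, checks that our
description of the coefficient rings agrees with their usual definition.

\subsection{Notations and conventions}

We put $H_K=\Gal(\overline{K}/K(\mu_{p^\infty}))$ and
$\Gamma=\Gamma_K=\Gal(K(\mu_{p^\infty})/K)$. The cyclotomic character
$\chi:\Gamma\to\Z_p^{\times}$ is injective with open image.

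In \S\S\ref{sec:setup}--\ref{sec:over}, $A$ may be any $p$-adically
complete and separated commutative $\Z_p$-algebra; it may have
$p$-torsion. For $a\in A$ we put $v_p(a)=\sup\{k:a\in p^kA\}$. The
valuation of a vector or a matrix is the least valuation of an entry.

A \emph{projective \'etale $(\varphi,\Gamma)$-module} is a finite
projective module $M$ with commuting semilinear actions of $\varphi$ and
$\Gamma$, such that $\varphi^*M\to M$ is bijective and $\Gamma$ acts
continuously. Here $M$ is topologized as a direct summand of a free
module. An overconvergent ring is a direct limit over radii of
convergence, and a finite projective module over it is given the
corresponding direct limit topology (see also Remark~\ref{rem:top}). The
continuity of $\varphi$ is automatic.

\section{Basic set up}\label{sec:setup}

\subsection{The rings}

Let
\[
R=\Big\{\sum_{j\in\Z}a_jT^j: a_j\in A,\ v_p(a_j)\to\infty
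\text{ as }j\to-\infty\Big\}.
\]
This ring is $p$-adically complete, and $R/p^k=(A/p^k)((T))$. We give it
the topology in which the sets $p^kR+T^kA[[T]]$ form a basis of
neighborhoods of $0$. It carries continuous $A$-linear actions of
$\varphi$ and $\Gamma$, with
\[
\varphi(T)=(1+T)^p-1,\qquad\sigma(T)=(1+T)^{\chi(\sigma)}-1
\quad(\sigma\in\Gamma).
\]
For an integer $m\geq1$ and $x=\sum a_jT^j\in R$, put
\[
\val_m(x)=\inf_j\,\big(j+m\,v_p(a_j)\big)\in\Z\cup\{\pm\infty\}.
\]
The function $\val_m$ is ultrametric, and
$\val_m(xy)\geq\val_m(x)+\val_m(y)$ if neither term on the right is
$-\infty$. Let $R_m$ be the subring of those $x$ for which
$j+m\,v_p(a_j)\to\infty$ as $j\to-\infty$. It is the completion of
$A[T,T^{-1}]$ for $\val_m$, and it maps continuously to $R$. Finally, let
\[
R^{\dagger}=\bigcup_m R_m.
\]
If $\val_m(x)>-\infty$ then $x\in R_{m+1}$. So $x\in R^{\dagger}$ if and
only if $\val_m(x)>-\infty$ for some $m$.

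\begin{lem}\label{lem:val}
Let $m\geq1$.
\begin{enumerate}
\item[i.] If $k,l\geq0$ and $x\in p^kR$, then
$\val_{m+l}(x)\geq\val_m(x)+lk$.
\item[ii.] For $c\in\Z$, the set $\{x:\val_m(x)\geq c\}$ is closed in $R$.
With the topology induced from $R$, it maps continuously to $R_{m+1}$.
\item[iii.] If $\val_m(x)>-\infty$, then
$\val_{pm}(\varphi(x))=p\val_m(x)$, and $\val_m(\sigma(x))=\val_m(x)$ for
all $\sigma\in\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Part $i$ is immediate from the definition.

$ii.$ The set is defined by a closed condition on each coefficient. If $x$
lies in it and in $p^kR+T^kA[[T]]$, then for each $j$ either $j\geq k$ or
$v_p(a_j)\geq k$. Hence $\val_{m+1}(x)\geq\min(k,c+k)$.

$iii.$ We have $\varphi(T)=T^p(1+t)$ with
$t=\sum_{0<i<p}\binom{p}{i}T^{i-p}$, and $\val_{pm}(t)\geq1$. Thus
$\val_{pm}((1+t)^j-1)\geq1$ for all $j\in\Z$. Now
\[
\varphi(x)=\sum_j a_jT^{pj}+\sum_j a_jT^{pj}\big((1+t)^j-1\big).
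\]
The first sum has $\val_{pm}$ equal to $p\val_m(x)$. By $ii$, the second
has $\val_{pm}$ at least $p\val_m(x)+1$. This proves the first equality.
Since $\sigma(T)/T\in\Z_p[[T]]^{\times}$, we likewise have
$\val_m(\sigma(x))\geq\val_m(x)$, and applying this to $\sigma^{-1}$ gives
the second.
\end{proof}

Consequently $\varphi$ maps $R_m$ continuously to $R_{pm}$, and $\Gamma$
acts on $R_m$ by isometries. This action is continuous, because the orbit
maps of $T^{\pm1}$ are.

\begin{lem}\label{lem:hensel}
The ideal $I=R^{\dagger}\cap pR$ lies in the Jacobson radical of
$R^{\dagger}$, and $R^{\dagger}/I=R/p$. Every finite projective $R$-module
is isomorphic to $ER^n$ for some idempotent $E\in\M_n(R^{\dagger})$.
\end{lem}

\begin{proof}
The subring $A[[T]][1/T]$ of $R^{\dagger}$ surjects onto $R/p$. If
$\delta\in\M_n(I)$, then $\val_m(\delta)\geq0$ for large $m$ by
Lemma~\ref{lem:val}.$i$. By Lemma~\ref{lem:val}.$ii$, any power series in
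$\delta$ with integer coefficients then converges $p$-adically to an
element of $\M_n(R^{\dagger})$. The geometric series shows that $1+I$
consists of units.

Given a finite projective $R$-module $M$, present $M/p$ as the image of an
idempotent matrix, and lift this matrix to $E_0\in\M_n(R^{\dagger})$. Put
$\delta=E_0-E_0^2\in\M_n(I)$. Let $s\in X\Z[[X]]$ be the solution of
$s^2+s=X/(1-4X)$, and let $E=E_0+(2E_0-1)s(\delta)$. Then
\[
E^2-E=(1-4\delta)\big(s(\delta)^2+s(\delta)\big)-\delta=0.
\]
The projective modules $M$ and $ER^n$ are isomorphic modulo $p$, and hence
isomorphic.
\end{proof}

\subsection{Matrices of semilinear maps}

Let $S$ be a ring, $\tau$ an endomorphism of $S$, and $E\in\M_n(S)$ an
idempotent. The $\tau$-semilinear endomorphisms $h$ of $ES^n$ correspond
bijectively to the matrices $\Mat(h)\in E\,\M_n(S)\,\tau(E)$, by the rule
$h(w)=\Mat(h)\tau(w)$. We have $\Mat(hh')=\Mat(h)\tau(\Mat(h'))$. By a
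valuation of $h$ we mean that of $\Mat(h)$.

The linearization of $h$ is the map $\tau(E)S^n\to ES^n$ given by
$\Mat(h)$. If it is bijective, its inverse is given by a unique matrix
$\Mat(h)^{-}\in\tau(E)\,\M_n(S)\,E$, and
\[
\Mat(h)\Mat(h)^{-}=E,\qquad\Mat(h)^{-}\Mat(h)=\tau(E).
\]
In that case every $\tau$-semilinear endomorphism is uniquely of the form
$xh$ with $x$ linear, and $x=\Mat(xh)\Mat(h)^{-}$.

\section{Pole orders modulo $p$}\label{sec:modp}

Throughout this section, $D=E\,(R/p)^n$ is a fixed projective \'etale
$(\varphi,\Gamma)$-module over $R/p$. For a quotient ring $B$ of $A/p$,
let $D_B=E\,B((T))^n$ be its base change, and let $\ord$ be the $T$-adic
valuation on $B((T))^n$. The symbol $O(1)$ denotes a quantity bounded
independently of $B$ and of the elements of $D_B$ under consideration. We
shall prove the following estimate.

\begin{prop}\label{prop:key}
There exist $\gamma\in\Gamma$ and $C\geq0$ with the following property.
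Let $B$ be a quotient ring of $A/p$, let $N\geq0$ be a real number, and
let $x,y\in D_B$ satisfy
\[
\ord\big((\gamma-1)x-(\varphi-1)y\big)\geq-pN.
\]
Then there exists $u\in D_B$ such that
\[
\ord\big(x-(\varphi-1)u\big)\geq-pN-C,\qquad
\ord\big(y-(\gamma-1)u\big)\geq-N-C.
\]
\end{prop}

\subsection{The operator $\psi$}

\begin{lem}\label{lem:dec}
Fix $s\geq0$ and put $q=p^s$. Every $x\in D_B$ is uniquely of the form
$x=\sum_{i=0}^{q-1}(1+T)^i\varphi^s(x_i)$ with $x_i\in D_B$, and
\[
\ord(x)=q\min_i\ord(x_i)+O(1).
\]
\end{lem}

\begin{proof}
The elements $(1+T)^i$, $0\leq i<q$, are a basis of $B[[T]]$ over
$B[[T^q]]$. So every $w\in B((T))^n$ is uniquely of the form
$\sum_i(1+T)^iw_i(T^q)$, and for $l\in\Z$ we have $\ord(w)\geq ql$ if and
only if $\ord(w_i)\geq l$ for all $i$. Since $\varphi^s(E)=E(T^q)$, the
vector $w$ lies in $\varphi^s(E)B((T))^n$ if and only if all $w_i$ lie in
$D_B$.

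As $D$ is \'etale, $\Mat(\varphi^s)$ maps $\varphi^s(E)B((T))^n$
bijectively onto $D_B$, and it sends $w$ to $\sum_i(1+T)^i\varphi^s(w_i)$.
This bijection and its inverse are given by fixed matrices over $R/p$, so
they change $\ord$ by $O(1)$.
\end{proof}

Take $s=1$ and define $\psi(x)=x_0$. For $i\in\Z_p$ and $x\in D_B$, the
element $\psi((1+T)^i\varphi(x))$ equals $(1+T)^{i/p}x$ if $p\mid i$, and
is $0$ otherwise. It follows that $\psi\varphi=1$ and that $\psi$ commutes
with $\Gamma$. It also follows that, in the decomposition of
Lemma~\ref{lem:dec} for any $s\geq1$, we have $\psi(x)=0$ if and only if
$x_i=0$ for all $i$ divisible by $p$. The lemma gives
\begin{equation}\label{eq:phipsi}
\ord(\varphi x)\geq p\ord(x)-O(1),\qquad
\ord(\psi x)\geq p^{-1}\ord(x)-O(1).
\end{equation}

\begin{lem}\label{lem:gamma}
There exists $\gamma\in\Gamma$ such that for all $B$ and all $x\in D_B$:
\begin{enumerate}
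\item[i.] $\ord((\gamma-1)x)\geq\ord(x)+2$;
\item[ii.] if $\psi(x)=0$, then $\ord(x)\geq\ord((\gamma-1)x)-O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $d_1,\dots,d_n\in D$ be the columns of $E$. For large $q=p^s$ there is
an element $\gamma\in\Gamma$ with $\chi(\gamma)=1+q$. Since $\Gamma$ acts
continuously on $D$, we may fix $s\geq1$ so large that for all $l$,
\[
\ord(\gamma d_l-d_l)\geq2,\qquad\ord(d_l)+q-1\geq2.
\]

$i.$ In characteristic $p$ we have $\gamma(T)=T+T^q+T^{q+1}$. Hence
$\ord(\gamma a-a)\geq\ord(a)+q-1$ for $a\in B((T))$. If $x$ has
coordinates $a_1,\dots,a_n$, then $x=Ex=\sum a_ld_l$, and the claim
follows from
\[
(\gamma-1)x=\sum_l(\gamma a_l-a_l)d_l+\sum_l\gamma(a_l)(\gamma d_l-d_l).
\]

$ii.$ Write $x=\sum_i(1+T)^i\varphi^s(x_i)$, where $0<i<q$ and $p\nmid i$.
Since $\gamma(1+T)=(1+T)\varphi^s(1+T)$, we have
$(\gamma-1)x=\sum_i(1+T)^i\varphi^s(x_i')$ with
\[
x_i'=\big((1+T)^i-1\big)x_i+(1+T)^i(\gamma-1)x_i.
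\]
As $p\nmid i$, the element $(1+T)^i-1$ is $T$ times a unit of $\F_p[[T]]$.
So $\ord(x_i')=\ord(x_i)+1$ by part $i$. Now apply Lemma~\ref{lem:dec} to
$x$ and to $(\gamma-1)x$.
\end{proof}

\subsection{The estimate}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Take $\gamma$ as in Lemma~\ref{lem:gamma}, and put
$z=(\gamma-1)x-(\varphi-1)y$. Replacing $(x,y)$ by
$(x-(\varphi-1)u,\,y-(\gamma-1)u)$ does not change $z$. The implied
constants below do not depend on $N$.

For $u=\psi x+\psi^2x+\dots+\psi^{l-1}x$ we have
$\psi(x-(\varphi-1)u)=\psi^lx$. Iterating \eqref{eq:phipsi} and summing a
geometric series gives $\ord(\psi^lx)\geq p^{-l}\ord(x)-O(1)$, uniformly
in $l$. Choose $l$ with $p^{-l}\ord(x)\geq-1$ and make the replacement. We
then have
\[
\ord(\psi x)\geq-O(1),
\]
and we claim that the new pair $(x,y)$ satisfies the required bounds.

Applying $\psi$ to the definition of $z$ gives
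$y=\psi y+(\gamma-1)\psi x-\psi z$. Therefore
\[
\ord(y)\geq\min\big(p^{-1}\ord(y),\,-N\big)-O(1).
\]
Since $\ord(y)>-\infty$ and $N\geq0$, this forces $\ord(y)\geq-N-O(1)$.

Finally, $x^{\circ}=x-\varphi\psi x$ is killed by $\psi$, and
\[
(\gamma-1)x^{\circ}=z+(\varphi-1)y-(\gamma-1)\varphi\psi x.
\]
Each term on the right has order at least $-pN-O(1)$. By
Lemma~\ref{lem:gamma}.$ii$ so does $x^{\circ}$, and hence so does
$x=x^{\circ}+\varphi\psi x$.
\end{proof}

\section{Overconvergence for Laurent series}\label{sec:over}

This section contains the proof of the following theorem.

\begin{thm}\label{thm:R}
Extension of scalars along $R^{\dagger}\to R$ is an equivalence between
the categories of projective \'etale $(\varphi,\Gamma)$-modules over
$R^{\dagger}$ and over $R$.
\end{thm}

\subsection{Descent of the Frobenius}

\begin{prop}\label{prop:phi}
Let $M$ be a projective \'etale $(\varphi,\Gamma)$-module over $R$. There
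exist an idempotent $E\in\M_n(R^{\dagger})$ and an isomorphism of
$R$-modules $M\cong ER^n$ for which $\Mat(\varphi)\in\M_n(R^{\dagger})$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:hensel} we may assume $M=ER^n$ with
$E\in\M_n(R^{\dagger})$. We shall conjugate the Frobenius by an
automorphism of this $R$-module.

\textbf{Step 1. The graded pieces of $\End(M)$.}
The module $\cE=\End_R(M)=E\,\M_n(R)\,E$ is a direct summand of $\M_n(R)$,
and it is a projective \'etale $(\varphi,\Gamma)$-module. Let $\gamma$ be
given by Proposition~\ref{prop:key} for $D=\cE/p$. Write $f$ and $g$ for
the actions of $\varphi$ and $\gamma$ on $M$. The actions on $\cE$ are
characterized by $fx=\varphi(x)f$ and $gx=\gamma(x)g$.

Let $B_k=A/\{a:p^ka\in p^{k+1}A\}$, a quotient of $A/p$. Multiplication by
$p^k$ identifies $B_k((T))$ with $p^kR/p^{k+1}R$, and $D_{B_k}$ with
$p^k\cE/p^{k+1}\cE$, compatibly with $\varphi$ and $\gamma$. For a matrix
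$X$ with entries in $p^kR$, let $\ord_k(X)$ be the $T$-adic valuation of
its class modulo $p^{k+1}$. Multiplying $X$ by a matrix $Y$ over $R$
lowers $\ord_k$ by at most the pole order of $Y$ modulo $p$. For every
$m\geq1$ we have
\begin{equation}\label{eq:ordval}
\ord_k(X)\geq\val_m(X)-mk.
\end{equation}
Every class modulo $p^{k+1}$ contains a matrix for which \eqref{eq:ordval}
is an equality: replace by $0$ all coefficients which lie in $p^{k+1}A$.

\textbf{Step 2. The statement of the induction.}
Lift the reductions modulo $p$ of $\Mat(f)$ and $\Mat(g)$ to matrices
$X_0,Y_0$ over $R^{\dagger}$. Let $f_0$ and $g_0$ be the
$\varphi$-semilinear and $\gamma$-semilinear endomorphisms of $M$ with
matrices $EX_0\varphi(E)$ and $EY_0\gamma(E)$. They are congruent to $f$
and $g$ modulo $p$. Fix $m$ such that $\val_m(E)$, $\val_m(f_0)$ and
$\val_m(g_0)$ are $>-\infty$.

Let $c\geq0$ be an integer with $\val_m(f_0),\val_m(g_0)\geq-c$. One
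further lower bound on $c$ will be imposed at the end of Step 3. Put
$b_0=c$ and $b_k=(4k-1)c$ for $k\geq1$. Then
\begin{equation}\label{eq:b}
b_i+b_j\leq(4k-2)c\qquad\text{if }0\leq i,j<k\text{ and }i+j\leq k.
\end{equation}
For $k\geq1$ we shall construct $u_k\in p^k\cE$, together with a
$\varphi$-semilinear endomorphism $f_k$ and a $\gamma$-semilinear
endomorphism $g_k$ of $M$, both divisible by $p^k$, such that
\begin{equation}\label{eq:bound}
\val_{pm}(f_k)\geq-pb_k,\qquad\val_m(g_k)\geq-b_k,
\end{equation}
and such that $U_k=(1+u_k)\cdots(1+u_1)$ satisfies
\begin{equation}\label{eq:cong}
U_kfU_k^{-1}\equiv\sum_{i\leq k}f_i,\qquad
U_kgU_k^{-1}\equiv\sum_{j\leq k}g_j\pmod{p^{k+1}}.
\end{equation}
Both conditions hold for $k=0$, with $U_0=1$.

\textbf{Step 3. The inductive step.}
Let $k\geq1$. In this step, $\equiv$ denotes congruence modulo $p^{k+1}$.
The symbol $O(1)$ denotes a constant depending only on $E$, $m$, $\gamma$
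and the $(\varphi,\Gamma)$-module $M/p$. In particular, it is independent
of $k$ and of $c$.

The operators $F=U_{k-1}fU_{k-1}^{-1}$ and $G=U_{k-1}gU_{k-1}^{-1}$
commute, and they agree with $f$ and $g$ modulo $p$. Hence
$Fw\equiv\varphi(w)F$ and $Gw\equiv\gamma(w)G$ for all $w\in p^k\cE$. By
\eqref{eq:cong} for $k-1$, there are $x,y\in p^k\cE$ with
\[
\sum_{i<k}f_i=(1-x)F,\qquad\sum_{j<k}g_j=(1-y)G.
\]
Compute the commutator of these two operators from each side. Products of
two elements of $p^k\cE$ vanish modulo $p^{k+1}$, as do $f_ig_j$ and
$g_jf_i$ for $i+j>k$. We obtain
\begin{equation}\label{eq:comm}
\sum_{\substack{i,j<k\\ i+j\leq k}}(f_ig_j-g_jf_i)\equiv zFG,
\qquad\text{where }z=(\gamma-1)x-(\varphi-1)y.
\end{equation}
The matrices of $f_ig_j$ and $g_jf_i$ are $\Mat(f_i)\varphi(\Mat(g_j))$
and $\Mat(g_j)\gamma(\Mat(f_i))$. So Lemma~\ref{lem:val} and
\eqref{eq:bound} give
\[
\val_{pm}(f_ig_j)\geq-pb_i-pb_j,\qquad\val_{pm}(g_jf_i)\geq-b_j-pb_i.
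\]
By \eqref{eq:b}, the left side of \eqref{eq:comm} has $\val_{pm}$ at least
$-p(4k-2)c$. It is divisible by $p^k$, because the right side is. Put
$N=(4k-2)c+mk$. Then \eqref{eq:ordval}, with $pm$ in place of $m$, gives
$\ord_k(zFG)\geq-pN$. Multiplying by $\Mat(FG)^{-}$, which agrees with
$\Mat(fg)^{-}$ modulo $p$, we get
\[
\ord_k(z)\geq-pN-O(1).
\]

Now apply Proposition~\ref{prop:key} with $B=B_k$. It yields
$u_k\in p^k\cE$ such that $x'=x-(\varphi-1)u_k$ and $y'=y-(\gamma-1)u_k$
satisfy
\[
\ord_k(x')\geq-pN-O(1),\qquad\ord_k(y')\geq-N-O(1).
\]
Bounds of the same form hold for $x'F$ and $y'G$. Moreover,
\[
U_kfU_k^{-1}=(1+u_k)F(1+u_k)^{-1}
\equiv\big(1-(\varphi-1)u_k\big)F=\sum_{i<k}f_i+x'F,
\]
and in the same way $U_kgU_k^{-1}\equiv\sum_{j<k}g_j+y'G$.

Choose matrices $X\equiv\Mat(x'F)$ and $Y\equiv\Mat(y'G)$ for which
\eqref{eq:ordval} is an equality, and define $f_k$ and $g_k$ by the
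matrices $EX\varphi(E)$ and $EY\gamma(E)$. Then \eqref{eq:cong} holds, and
\[
\val_{pm}(f_k)\geq-p(4k-2)c-O(1),\qquad
\val_m(g_k)\geq-(4k-2)c-O(1).
\]
These last two constants depend on neither $k$ nor $c$. So we may take $c$
larger than both from the start, and then \eqref{eq:bound} holds.

\textbf{Step 4. The limit.}
The $U_k$ converge $p$-adically to an automorphism $U$ of $M$, and
$UfU^{-1}=\sum_{k\geq0}f_k$. For $k\geq1$, Lemma~\ref{lem:val}.$i$ gives
\[
\val_{pm+4pc}(f_k)\geq-p(4k-1)c+4pck\geq0.
\]
By Lemma~\ref{lem:val}.$ii$, the matrix of $UfU^{-1}$ has entries in
$R^{\dagger}$.
\end{proof}

\subsection{Descending morphisms}

The next lemma takes care of both the morphisms and the action of
$\Gamma$.

\begin{lem}\label{lem:reg}
Let $X,U,Y$ be matrices over $R$ with $\varphi(U)=XUY$, and let $c\geq0$.
If $\val_{pm}(X),\val_{pm}(Y)\geq-c$, then $\val_m(U)\geq-2c$.
\end{lem}

\begin{proof}
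The valuation of a matrix is the infimum over $k$ of the valuations of its
reductions modulo $p^k$, computed with $A/p^k$ in place of $A$. So we may
assume that $p^kA=0$ and $U\neq0$. Then $\val_m(U)$ is finite, and
Lemma~\ref{lem:val} gives
\[
p\val_m(U)=\val_{pm}(\varphi(U))\geq\val_{pm}(U)-2c\geq\val_m(U)-2c.
\qedhere
\]
\end{proof}

\subsection{The equivalence of categories}

\begin{proof}[Proof of Theorem~\ref{thm:R}]
Let $E_1(R^{\dagger})^{n_1}$ and $E_2(R^{\dagger})^{n_2}$ be projective
\'etale $(\varphi,\Gamma)$-modules, with Frobenius matrices $P_1$ and
$P_2$. A morphism between their extensions to $R$ is given by a unique
matrix $U=E_2UE_1$ over $R$, and $P_2\varphi(U)=UP_1$. Thus
$\varphi(U)=P_2^{-}UP_1$, and $U$ has entries in $R^{\dagger}$ by
Lemma~\ref{lem:reg}. So the functor is fully faithful.

Now let $M=ER^n$ be as in Proposition~\ref{prop:phi}. Put
$P=\Mat(\varphi)$ and $M^{\dagger}=E(R^{\dagger})^n$. Then $M^{\dagger}$
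is projective and $\varphi$-stable, and
$R\otimes_{R^{\dagger}}M^{\dagger}=M$. The linearization
$\varphi^*M^{\dagger}\to M^{\dagger}$ is a map of finite projective
modules which is bijective modulo $I$. It is therefore bijective, by
Lemma~\ref{lem:hensel} and Nakayama's lemma. In particular, $P^{-}$ has
entries in $R^{\dagger}$.

Choose $m$ such that $E,P,P^{-}$ have entries in $R_m$, and $c\geq0$ such
that $\val_{pm}(P)$ and $\val_{pm}(P^{-})$ are at least $-c$. Every
$\sigma\in\Gamma$ commutes with $\varphi$, so
\[
\varphi(\Mat(\sigma))=P^{-}\Mat(\sigma)\,\sigma(P).
\]
Lemmas~\ref{lem:val}.$iii$ and~\ref{lem:reg} give
$\val_m(\Mat(\sigma))\geq-2c$ for all $\sigma$. Hence $M^{\dagger}$ is
$\Gamma$-stable. The map $\sigma\mapsto\Mat(\sigma)$ is continuous with
values in $\M_n(R)$, so by Lemma~\ref{lem:val}.$ii$ it is continuous with
values in $\M_n(R_{m+1})$. Thus $\Gamma$ acts continuously on $ER_l^n$ for
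all $l>m$. As $\Gamma$ is compact, it acts continuously on the direct
limit $M^{\dagger}$. So the functor is essentially surjective.
\end{proof}

\begin{rem}\label{rem:top}
The proof assumes only that $\sigma\mapsto\Mat(\sigma)$ is continuous with
values in $\M_n(R)$, and it shows that this map is continuous with values
in a single $\M_n(R_l)$. So the two ways of defining a continuous action
over $R^{\dagger}$, by the topology of $R$ or on a fixed annulus, give the
same category, as does any definition lying between them.
\end{rem}

\section{The main theorem}\label{sec:main}

From now on, $A$ is topologically of finite type over $\Z_p$. The rings
attached to $K$ are related to $R$ as follows. The verification is in the
appendix.

\begin{prop}\label{prop:rings}
We have $\A_{\Q_p,A}=R$, and $\A_{\Q_p,A}^{(0,1/m]}=R_m$ for large $m$.
There are elements $e_1,\dots,e_h\in\A_K^{\dagger}$ such that, as
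topological modules,
\[
\A_{K,A}=\bigoplus_iRe_i,\qquad
\A_{K,A}^{(0,1/m]}=\bigoplus_iR_me_i\quad\text{for large }m.
\]
The $R^{\dagger}$-algebra $\A_{K,A}^{\dagger}=\bigoplus_iR^{\dagger}e_i$
is finite \'etale, and the $\varphi(e_i)$ also form a basis of it.
\end{prop}

\begin{thm}\label{thm:main}
Extension of scalars along $\A_{K,A}^{\dagger}\to\A_{K,A}$ is an
equivalence between the categories of projective \'etale
$(\varphi,\Gamma_K)$-modules over these two rings.
\end{thm}

\begin{proof}
Write $\cC(S)$ for the tensor category of projective \'etale
$(\varphi,\Gamma)$-modules over $S$. Let $(S,S')$ be either
$(R^{\dagger},\A_{K,A}^{\dagger})$ or $(R,\A_{K,A})$. By
Proposition~\ref{prop:rings}, the map $S\otimes_{\varphi,S}S'\to S'$ is
bijective, so $S'$ is a commutative algebra in $\cC(S)$.

Let $M$ be an $S'$-module. Since $S'$ is finite \'etale over $S$, the
$S'$-module $M$ is a direct summand of $S'\otimes_SM$. Hence $M$ is finite
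projective over $S'$ if and only if it is so over $S$. In that case its
two topologies agree, by Proposition~\ref{prop:rings}. We also have
$S\otimes_{\varphi,S}M=S'\otimes_{\varphi,S'}M$, so the two \'etaleness
conditions agree. Therefore $\cC(S')$ is the category of modules over the
algebra $S'$ in $\cC(S)$.

The equivalence $\cC(R^{\dagger})\to\cC(R)$ of Theorem~\ref{thm:R}
respects tensor products and takes the algebra $\A_{K,A}^{\dagger}$ to the
algebra $\A_{K,A}$. So it induces an equivalence between their categories
of modules. The induced functor is
$M\mapsto R\otimes_{R^{\dagger}}M=\A_{K,A}\otimes_{\A_{K,A}^{\dagger}}M$.
\end{proof}

\begin{rem}
$i.$ The functor of Theorem~\ref{thm:main} commutes with change of $A$,
and hence so does its quasi-inverse. This is the canonical descent
conjectured in \cite{EGH22}. Followed by extension of scalars to the Robba
ring, it gives the map $\pi_d$.

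$ii.$ The finite type hypothesis is used only once, in Step 1 of the
appendix, to know that $A[p^{\infty}]$ is killed by a power of $p$.
Theorem~\ref{thm:main} therefore holds for every $p$-adically complete $A$
with this property.
\end{rem}

\section{Appendix: coefficient rings}\label{sec:app}

\subsection{Definitions and classical facts}

Let $\mathbf{C}$ be the completion of $\overline{K}$, let
$\varepsilon\in\mathbf{C}^{\flat}$ be a compatible system of primitive
$p$-power roots of unity, and put $T=[\varepsilon]-1$. Normalize the
valuation $v$ of $\mathbf{C}^{\flat}$ by $v(\varepsilon-1)=1$. For $r=1/m$
let
\[
\widetilde{\A}^{(0,r],\circ}=\Big\{\sum_{k\geq0}p^k[x_k]\in
W(\mathbf{C}^{\flat}):0\leq v(x_k)+k/r\to\infty\Big\}.
\]
These rings are stable under the Galois action and increase with $m$. Let
$\A_K\subset W(\mathbf{C}^{\flat})$ be Fontaine's ring, with its weak
topology, and put $\A_K^{(0,r],\circ}=\A_K\cap\widetilde{\A}^{(0,r],\circ}$.
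The rings with coefficients of \cite{EG19,Po22} are the completed tensor
products
\[
\A_{K,A}=\varprojlim_V\,(\A_K/V)\otimes_{\Z_p}A,\qquad
\A_{K,A}^{(0,r]}=\Big(\varprojlim_i\,
(\A_K^{(0,r],\circ}\otimes_{\Z_p}A)/T^i\Big)[1/T],
\]
where $V$ runs over the open subgroups of $\A_K$, together with
$\A_{K,A}^{\dagger}=\varinjlim_{r\to0}\A_{K,A}^{(0,r]}$. We also write
$\A_K^{\dagger}=\bigcup_r\A_K^{(0,r],\circ}[1/T]$.

We use two classical facts. For the first see \cite{Fo90}, and for the
second see \cite[\S II]{CC98} or \cite[\S7]{Co08}.
\begin{enumerate}
\item[(a)] $\A_{\Q_p}$ is the $p$-adic completion of $\Z_p((T))$. The ring
$\A_K$ is a finite \'etale extension of it, and its topology is the
product topology in any basis. The trace is
$\Tr=\sum_{\tau\in H_{\Q_p}/H_K}\tau$, and $\varphi$ lifts the $p$-th
power map of the field $\A_K/p$.
\item[(b)] $\A_K^{\dagger}$ is a $\varphi$-stable subring of $\A_K$ which
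surjects onto $\A_K/p$. For large $m$, the ring
$\A_{\Q_p}^{(0,1/m],\circ}$ consists of the series $\sum a_jT^j$ over
$\Z_p$ for which $j+m\,v_p(a_j)$ is nonnegative and tends to $\infty$ as
$j\to-\infty$.
\end{enumerate}

\subsection{Comparison with Laurent series}

\begin{proof}[Proof of Proposition~\ref{prop:rings}]
By (a) we have $\A_{\Q_p,A}=R$, and $\A_{K,A}=\bigoplus Re_i$ for any
basis $(e_i)$ of $\A_K$ over $\A_{\Q_p}$. It remains to treat the
overconvergent rings. Let $m$ be large, and put
$S=\A_{\Q_p}^{(0,1/m],\circ}$.

\textbf{Step 1. The case $K=\Q_p$.}
Put $n_j=\max(0,\lceil-j/m\rceil)$ and $t_j=p^{n_j}T^j$. By (b), $S$
consists of the sums $\sum c_jt_j$ with $c_j\in\Z_p$ and $c_j\to0$ as
$j\to-\infty$. For $N\geq0$ we have
\begin{equation}\label{eq:shift}
T^{Nm}t_j=p^{\min(N,n_j)}\,t_{j+Nm}.
\end{equation}
Hence $(S\otimes A)/T^{Nm}=\bigoplus_j(A/p^{\min(N,n_{j-Nm})})\,t_j$. The
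exponent of $p$ here is $N$ for $j\leq0$, is $0$ for $j\geq Nm$, and tends
to $\infty$ with $N$ for fixed $j$. So the inverse limit $S_A$ consists of
the formal sums $\sum c_jt_j$ with $c_j\in A$ and $c_j\to0$ as
$j\to-\infty$.

The natural map $S_A\to R$ sends $\sum c_jt_j$ to $\sum p^{n_j}c_jT^j$.
Its image is $\{x\in R_m:\val_m(x)\geq0\}$. Since $A$ is noetherian,
$A[p^{\infty}]=A[p^N]$ for some $N$, and then \eqref{eq:shift} shows that
the kernel is killed by $T^{Nm}$. Therefore $S_A[1/T]=R_m$, with the
topology defined by $\val_m$.

\textbf{Step 2. The general case.}
By (b), we may choose the basis $(e_i)$ inside $\A_K^{\dagger}$. By (a),
$\Tr$ maps $\A_K^{(0,r],\circ}$ into $\A_{\Q_p}^{(0,r],\circ}$. So the
matrix $(\Tr(e_ie_j))$ has entries in $\A_{\Q_p}^{\dagger}$. It is
invertible modulo $p$, and hence invertible over $\A_{\Q_p}^{\dagger}$ by
Lemma~\ref{lem:hensel} for $A=\Z_p$. The dual basis $(e_i^*)$ therefore
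lies in $\A_K^{\dagger}$ as well.

Put $L=\bigoplus Se_i$ and $L'=\A_K^{(0,1/m],\circ}$. For large $m$ there
is a $b\geq0$ such that all $T^be_i$ and $T^be_i^*$ lie in $L'$. Then
$T^bL\subset L'$, and the formula $x=\sum_i\Tr(xe_i^*)e_i$ shows that
$T^bL'\subset L$. These inclusions give $S$-linear maps between $L$ and
$L'$ whose composites are multiplication by $T^{2b}$. They become
topological isomorphisms after tensoring with $A$, completing
$T$-adically and inverting $T$. By Step 1, this gives
$\A_{K,A}^{(0,1/m]}=\bigoplus R_me_i$.

The discriminant of the basis $(e_i)$ is a unit, so $\A_{K,A}^{\dagger}$
is finite \'etale over $R^{\dagger}$. Finally, the matrix expressing the
$\varphi(e_i)$ in terms of the $e_j$ has entries
$\Tr(\varphi(e_i)e_j^*)\in\A_{\Q_p}^{\dagger}$. It is invertible modulo
$p$, because the $p$-th powers of a basis of a finite separable field
extension again form a basis. So it is invertible, by
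Lemma~\ref{lem:hensel}.
\end{proof}

\begin{thebibliography}{EGH22}

\bibitem[BC08]{BC08}
L.~Berger and P.~Colmez, \emph{Familles de repr\'esentations de de Rham et
monodromie $p$-adique}, Ast\'erisque \textbf{319} (2008), 303--337.

\bibitem[Bel20]{Bel20}
R.~Bellovin, \emph{Galois representations over pseudorigid spaces},
preprint, 2020.

\bibitem[CC98]{CC98}
F.~Cherbonnier and P.~Colmez, \emph{Repr\'esentations $p$-adiques
surconvergentes}, Invent. Math. \textbf{133} (1998), 581--611.

\bibitem[CC99]{CC99}
F.~Cherbonnier and P.~Colmez, \emph{Th\'eorie d'Iwasawa des
repr\'esentations $p$-adiques d'un corps local}, J. Amer. Math. Soc.
\textbf{12} (1999), 241--268.

\bibitem[Co08]{Co08}
P.~Colmez, \emph{Espaces vectoriels de dimension finie et
repr\'esentations de de Rham}, Ast\'erisque \textbf{319} (2008), 117--186.

\bibitem[dSP19]{dSP19}
E.~de Shalit and G.~Porat, \emph{Induction and restriction of
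$(\varphi,\Gamma)$-modules}, M\"unster J. Math. \textbf{12} (2019).

\bibitem[DL22]{DL22}
H.~Du and T.~Liu, \emph{A new method for overconvergence of
$(\varphi,\Gamma)$-modules}, arXiv:2211.14712.

\bibitem[EG19]{EG19}
M.~Emerton and T.~Gee, \emph{Moduli stacks of \'etale
$(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, Ann.
of Math. Stud. 215, Princeton University Press.

\bibitem[EGH22]{EGH22}
M.~Emerton, T.~Gee and E.~Hellmann, \emph{An introduction to the
categorical $p$-adic Langlands program}, arXiv:2210.01404.

\bibitem[Fo90]{Fo90}
J.-M.~Fontaine, \emph{Repr\'esentations $p$-adiques des corps locaux I},
The Grothendieck Festschrift, Vol.~II, Progr. Math. 87, Birkh\"auser,
1990, 249--309.

\bibitem[Ga19]{Ga19}
H.~Gao, \emph{Wach models and overconvergence of \'etale
$(\varphi,\Gamma)$-modules}, arXiv:1906.09117.

\bibitem[He98]{He98}
L.~Herr, \emph{Sur la cohomologie galoisienne des corps $p$-adiques},
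Bull. Soc. Math. France \textbf{126} (1998), 563--600.

\bibitem[Ke15]{Ke15}
K.~S.~Kedlaya, \emph{New methods for $(\varphi,\Gamma)$-modules},
arXiv:1307.2937.

\bibitem[KNS58]{KNS58}
K.~Kodaira, L.~Nirenberg and D.~C.~Spencer, \emph{On the existence of
deformations of complex analytic structures}, Ann. of Math. \textbf{68}
(1958), 450--459.

\bibitem[Liu08]{Liu08}
R.~Liu, \emph{Cohomology and duality for $(\varphi,\Gamma)$-modules over
the Robba ring}, Int. Math. Res. Not. (2008).

\bibitem[Po22]{Po22}
G.~Porat, \emph{Overconvergence of \'etale $(\varphi,\Gamma)$-modules in
families}, arXiv:2209.05050.

\bibitem[Po24]{Po24}
G.~Porat, \emph{Locally analytic vectors and decompletion in mixed
characteristic}, arXiv:2407.19791.

\end{thebibliography}

\end{document}
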